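\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\bz}{\mathbb Z}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\cc}{\mathcal C}
\newcommand{\ch}{\mathcal H}
\DeclareMathOperator{\mcg}{Map}
\DeclareMathOperator{\pmcg}{PMap}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inte}{int}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Main}{Theorem}
\newtheorem{MainCor}[Main]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title[Algebraic rigidity of pure mapping class groups]{A short proof of algebraic rigidity for pure mapping class groups in finite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a connected, orientable surface with compact boundary and finite genus at least 3.
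We give a short proof that every isomorphism from $\pmcg(S)$ to the pure mapping class group of another surface is induced by a homeomorphism.
In genus at least 4 this is a theorem of Patel and Vlamis.
The proof uses no rigidity theorem for finite-type mapping class groups or for curve complexes.
Curves are recognized by the commensurability classes of their stabilizers, and the homeomorphism is then built one pair of pants at a time.
\end{abstract}

\maketitle

\section{Introduction}

Surfaces in this article are connected, orientable and second countable, and their boundary is compact and may be empty.
Those with finitely generated fundamental group have \emph{finite type}, and the rest have \emph{infinite type}.
We write $\mcg(S)$ for the group of orientation-preserving homeomorphisms of $S$ up to isotopy, with $\partial S$ fixed pointwise throughout.
The classes that fix every end of $S$ form the \emph{pure mapping class group} $\pmcg(S)$.

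Ivanov \cite{Ivanov88} and McCarthy \cite{McCarthy} showed that, with few exceptions, automorphisms of finite-type mapping class groups come from homeomorphisms.
Patel and Vlamis \cite[Theorem 1]{PV} proved a result of this kind that allows infinite type.
Our purpose is to give a simpler proof of their theorem.
They assume genus at least 4, and the argument here covers genus 3 as well.

\begin{Main}\label{thm:main}
Let $S$ have finite genus $g\geq 3$ and let $S'$ be any surface.
For every isomorphism $\Psi\colon\pmcg(S)\to\pmcg(S')$ there is a homeomorphism $h\colon S\to S'$ such that $\Psi(f)=hfh^{-1}$ for all $f\in\pmcg(S)$.
\end{Main}

As in \cite{PV}, this computes the automorphism group in terms of the group $\mcg^\pm(S)$ of isotopy classes of all homeomorphisms.

\begin{MainCor}\label{cor:aut}
If $S$ has finite genus at least 3 and no boundary, then conjugation defines an isomorphism $\mcg^\pm(S)\to\Aut(\pmcg(S))$.
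\end{MainCor}

The two earlier proofs both rest on a substantial finite-type rigidity theorem.
Patel and Vlamis use the classification of homomorphisms between mapping class groups due to Aramayona--Souto \cite{AS}, together with work of Castel \cite{Castel}.
They reach these results through a topology defined by forgetful maps, and they exclude infinite genus for $S'$ by residual finiteness.
Bavard--Dowdall--Rafi \cite{BDR} treat borderless infinite-type surfaces of every genus, and also finite-index subgroups, a generality we do not attempt.
They characterize twists in several stages, using centers of centralizers and a maximality condition.
They then apply the theorem of Ivanov, Korkmaz and Luo \cite{Ivanov97,Korkmaz,Luo} on isomorphisms of curve complexes to the terms of an exhaustion (see also \cite{HMV2}).

We replace each half of this scheme by a direct argument.
First, we do not characterize twists.
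We only show that $\Psi$ sends the stabilizer of a curve virtually into the stabilizer of a curve.
The same is true of $\Psi^{-1}$, and comparing the two statements gives a bijection between curves.
Second, we do not appeal to rigidity on finite-type pieces.
We match up two chains of curves and extend this partial homeomorphism over one pair of pants at a time, which requires locating a single curve.
Alternating between $S$ and $S'$ makes the limit a homeomorphism.
The argument includes surfaces of finite type and surfaces with boundary.

Several ingredients are borrowed.
The use of countable conjugacy classes and the nested reduction systems in Lemma \ref{lem:orbit} come from \cite[Sections 2 and 4]{BDR}, where the first idea is credited to Cornulier.
Noncommensurability of curve stabilizers was studied by Paris \cite{Paris}.
Matching chains by means of the braid relation is classical; see \cite{Ivanov88,McCarthy,AS}, and see \cite{ALM} for twist-preserving maps in infinite type.
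The alternating construction is modeled on the classification of surfaces \cite{Richards}.
The use of Dudley's theorem in the last section follows Aramayona--Patel--Vlamis \cite{APV}.

\subsection{Outline}
Section \ref{sec:background} lists the standard results that we quote.
In Section \ref{sec:stabilizers} we show that $\Psi$ preserves nonseparating Dehn twists up to a central factor.
In Section \ref{sec:homeo} we remove this factor and construct $h$.
In Section \ref{sec:proof} we check that $h$ induces $\Psi$ on the whole group.

\section{Background}\label{sec:background}

\subsection{Curves and twists}
A \emph{hole} of a surface $R$ is an end or a boundary component.
A \emph{curve} is the isotopy class of a simple closed curve that bounds neither a disk nor a once-punctured disk and is not parallel to a boundary component.
The set $\cc(R)$ of curves is countable.
Curves $a$ and $b$ are \emph{disjoint} if $i(a,b)=0$, which allows $a=b$, and they \emph{cross} otherwise.
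Let $\xi(R)$ be the largest number of distinct, pairwise disjoint curves.
It is infinite when $R$ has infinite type, and it is at least 6 when $R$ has genus at least 3.

Let $T_a$ denote the Dehn twist about $a$.
We use the following facts from \cite[Chapters 1--5]{Primer}.
The first five concern finitely many curves at a time and hold in infinite type as well.
In them we assume $\xi(R)\geq4$ and $f\in\mcg(R)$.

\begin{enumerate}
\item[(T1)] We have $fT_af^{-1}=T_{f(a)}$. For $n\ne0$, the map $f$ commutes with $T_a^n$ if and only if $f(a)=a$, and $T_a^n$ fixes $b$ if and only if $a$ and $b$ are disjoint.
\item[(T2)] If $a\neq b$, then some curve disjoint from $a$ crosses $b$. Any two curves are crossed by a common curve.
\item[(T3)] If $a\ne b$, then $T_aT_bT_a=T_bT_aT_b$ if and only if $i(a,b)=1$.
\item[(T4)] A product of nonzero powers of twists about distinct, disjoint curves and boundary components determines those curves and components, and the exponents.
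\item[(T5)] The nonseparating curves, if there are any, form one $\pmcg(R)$-orbit.
\item[(T6)] A \emph{chain} is a sequence of curves in which consecutive terms meet once and other pairs are disjoint.
A regular neighborhood $N$ of a chain $c_1,\dots,c_{2g}$ has genus $g$ and one boundary circle.
Any two such chains are related by an orientation-preserving homeomorphism of their neighborhoods.
Let $g\geq3$, and let $c_0,\bar c_0$ be the boundary circles of a regular neighborhood of $c_1\cup c_2\cup c_3$.
They are distinct nonseparating curves, and
\[
T_{c_0}T_{\bar c_0}=(T_{c_1}T_{c_2}T_{c_3})^4 .
\]
The hyperelliptic involution of $N$ exchanges them and preserves each of $c_1,\dots,c_{2g}$.
The twists about $c_0,c_1,\dots,c_{2g}$ generate $\mcg(N)$ (Humphries).
\item[(T7)] The mapping class group of a compact surface of genus at least 3 is perfect.
\end{enumerate}

\subsection{Mapping classes}
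The first result is the Alexander method.
See \cite[Chapters 2 and 3]{Primer} for finite type and \cite[Theorem 1.1 and Corollary 1.2]{HMV} for infinite type.

\begin{Thm}\label{thm:alexander}
The kernel of $\mcg(R)\to\mcg(\inte R)$ is generated by the boundary twists.
If $\xi(R)\geq4$, then $\mcg(\inte R)$ acts faithfully on $\cc(R)$.
\end{Thm}

Together with (T1) and (T4), this identifies the center of $\pmcg(R)$ when $\xi(R)\geq4$.
The center is the kernel of the action on $\cc(R)$, and it is free abelian on the boundary twists.

Call a curve \emph{$f$-periodic} if its orbit under $\langle f\rangle$ is finite.
Let $\sigma(f)$ be the set of $f$-periodic curves that cross no $f$-periodic curve.
Its members are pairwise disjoint, and it is preserved by the centralizer of $f$.
In finite type it is the canonical reduction system of $f$.

\begin{Thm}[\cite{BLM}, {\cite[Chapters 7 and 8]{Ivanov92}}]\label{thm:NT}
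Let $R$ be a borderless surface of finite type.
\begin{enumerate}
\item[(a)] Free abelian subgroups of $\mcg(R)$ have rank at most $\xi(R)$.
\item[(b)] Suppose $\chi(R)<0$. If $f\in\mcg(R)$ has infinite order and $\sigma(f)=\emptyset$, then $f$ is pseudo-Anosov. In that case $f$ has no periodic curve and its centralizer is virtually cyclic.
\end{enumerate}
\end{Thm}

Let $\ch(R)$ be the group of homeomorphisms that represent elements of $\pmcg(R)$.
In the compact-open topology it is a closed subgroup of the homeomorphism group, and so it is Polish (see \cite{Arens}).
For each curve $a$, the curve $u(a)$ is a locally constant function of $u\in\ch(R)$.
For each open subgroup of $\ch(R)$ there is a compact set $K$ such that the subgroup contains every element restricting to the identity on $K$.
The next theorem is needed only when $S$ has boundary.

\begin{Thm}[Dudley \cite{Dudley}]\label{thm:dudley}
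Every homomorphism from a Polish group to $\bz$ has open kernel.
\end{Thm}

\subsection{Attaching a pair of pants}
The following is the inductive step in the usual construction of generators \cite[Section 4.4.4]{Primer}.
We include the proof, since we need it in this form.

\begin{Lem}\label{lem:generate}
Let $F$ be a compact surface of genus at least 3, and let $P$ be a pair of pants with boundary circles $d,d_1,d_2$, glued to $F$ along $d$.
Let $x$ be a simple closed curve such that $\alpha=x\cap F$ is a nonseparating arc and $x\cap P$ is an arc separating $d_1$ from $d_2$.
Then $\mcg(F)$ and $T_x$ generate $\mcg(F\cup P)$.
\end{Lem}

\begin{proof}
Let $\Gamma$ be the subgroup they generate.
Cap $d_2$ with a disk containing a marked point $p$.
The resulting surface $\hat F$ is $F$ with a collar attached, and $\mcg(\hat F,p)=\mcg(F\cup P)/\langle T_{d_2}\rangle$.
In the Birman exact sequence
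\[
1\to\pi_1(\hat F,p)\to\mcg(\hat F,p)\to\mcg(\hat F)\to1,
\]
the subgroup $\mcg(F)$ maps onto the last term.
Some curve $x_2$ of $F$ bounds a pair of pants with $x$ and $d_2$, and $T_xT_{x_2}^{-1}$ pushes $p$ around the loop that follows $\alpha$.
By change of coordinates, $\mcg(F)$ is transitive on nonseparating arcs with the same endpoints as $\alpha$.
The corresponding nonseparating simple loops generate $\pi_1(\hat F,p)$.
Hence $\Gamma$ maps onto $\mcg(\hat F,p)$.
As $T_{d_2}$ is central, $\Gamma$ contains the commutator subgroup of $\mcg(F\cup P)$, which is the whole group by (T7).
\end{proof}

\section{Curve stabilizers}\label{sec:stabilizers}

The goal of this section is Proposition \ref{prop:twists}.
We begin with a way to find curves that are almost invariant under a centralizer.

\begin{Lem}\label{lem:orbit}
Let $\xi(R)\geq4$ and let $f\in\pmcg(R)$ be nontrivial.
Suppose that the conjugacy class of $f$ is countable, and that $f$ lies in a copy of $\bz^2$ meeting the center trivially.
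Then $\sigma(f)$ is finite and nonempty.
In particular, the centralizer of $f$ has a finite orbit in $\cc(R)$.
\end{Lem}

\begin{proof}
If $R$ has finite type, then the copy of $\bz^2$ embeds in $\mcg(\inte R)$ and Theorem \ref{thm:NT}(b) applies.
So assume that $R$ has infinite type.

Consider the $u\in\ch(R)$ for which $uf$ and $fu$ act identically on $\cc(R)$.
They form a closed subgroup of countable index, which is open by the Baire category theorem.
There is therefore a compact set $K$ such that $T_b$ and $T_{f(b)}$ act identically whenever the curve $b$ misses $K$.
By (T1) and (T2), $f$ fixes every such $b$.
Choose a finite-type subsurface $F_0$ containing a neighborhood of $K\cup\partial R$, such that $\xi(F_0)\geq4$ and each complementary subsurface $U$ has infinite type.
Applying Theorem \ref{thm:alexander} to each $U$, we see that $f$ has a representative supported in $F_0$.

Exhaust $R$ by incompressible finite-type subsurfaces $F_0\subset F_1\subset\cdots$ such that, for $n\geq1$, each $F_n\cap U$ is connected and has $\xi\geq1$.
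For $n\geq1$ let $f_n\in\mcg(\inte F_n)$ be the restriction of $f$.
The components of $\partial F_0\ssm\partial R$ are curves of $F_n$ fixed by $f_n$.
Moreover, $f_n$ has infinite order.
Indeed, if $f_n^k=1$ with $k\geq1$, then $f^k$ fixes every curve of $F_0$, so it is a product of twists about components of $\partial F_0$.
Since $f^k$ is not central, a curve of $F_n$ appears in this product, and (T4) gives $f_n^k\neq1$.
Theorem \ref{thm:NT}(b) now shows that the finite set $\sigma(f_n)$ is nonempty.

The curves of $F_n\cap U$ are fixed by $f_n$, so a member of $\sigma(f_n)$ crosses none of them.
It is thus isotopic into $F_0$, and it is a curve of $F_1$.
It follows that $\sigma(f_1)\supset\sigma(f_2)\supset\cdots$.
This sequence stabilizes at a finite nonempty set.
That set is $\sigma(f)$, because every curve of $R$ is a curve of $F_n$ for all large $n$.
\end{proof}

From now on, $\Psi\colon G\to G'$ is the isomorphism of Theorem \ref{thm:main}, where $G=\pmcg(S)$ and $G'=\pmcg(S')$.
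Let $Z$ and $Z'$ be the centers of these groups.
The twists about six disjoint curves of $S$ generate a copy of $\bz^6$ that meets $Z$ trivially.
Its image embeds in $\mcg(\inte S')$, because boundary twists are central.
So $\xi(S')\geq6$ by Theorem \ref{thm:NT}(a), and the facts above apply to both surfaces.

Let $G_a$ be the stabilizer of a curve $a$, which is the centralizer of $T_a$.
For subgroups $A$ and $B$, write $A\preceq B$ if $A\cap B$ has finite index in $A$.
This relation is transitive, and $A\preceq G_b$ says that the $A$-orbit of $b$ is finite.
If $a\neq b$, then (T2) provides a twist in $G_a$ under which $b$ has infinite orbit.
Thus, in either surface,
\begin{equation}\label{eq:ncs}
G_a\preceq G_b\quad\Longrightarrow\quad a=b.
\end{equation}

\begin{Prop}\label{prop:bijection}
There is a bijection $\psi\colon\cc(S)\to\cc(S')$ such that $\Psi(G_a)$ is commensurable with $G'_{\psi(a)}$ for every $a$.
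It satisfies $\psi(f(a))=\Psi(f)(\psi(a))$ for all $f\in G$.
\end{Prop}

\begin{proof}
The hypotheses of Lemma \ref{lem:orbit} on $f$ are preserved by isomorphisms.
They hold for the twist about any curve: there are countably many curves, and each is disjoint from another one.
Given $a$, apply the lemma to $\Psi(T_a)$ to get a curve $c$ with $\Psi(G_a)\preceq G'_c$.
Apply it to $\Psi^{-1}(T_c)$ to get a curve $b$ with $G'_c\preceq\Psi(G_b)$.
Then $a=b$ by \eqref{eq:ncs}, so $\Psi(G_a)$ and $G'_c$ are commensurable.
By \eqref{eq:ncs} again, this property determines $c$, and we put $\psi(a)=c$.
The same construction for $\Psi^{-1}$ gives the inverse of $\psi$.
Equivariance follows from uniqueness.
\end{proof}

Let $W_a$ be the set of elements of $G$ that centralize some finite-index subgroup of $G_a$, and define $W'_c\subset G'$ in the same way.
Proposition \ref{prop:bijection} gives $\Psi(W_a)=W'_{\psi(a)}$.
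If $b$ is disjoint from $a$, then each element of $W_a$ commutes with a power of $T_b$ and so fixes $b$.
Since $T_a\in W_a$, the curves fixed by $W_a$ are exactly those disjoint from $a$.
Hence $\psi$ and $\psi^{-1}$ preserve disjointness.
If $a$ is nonseparating, then Theorem \ref{thm:alexander}, applied to the surface cut along $a$, gives
\begin{equation}\label{eq:W}
W_a=\langle T_a\rangle\times Z.
\end{equation}
The same formula holds in $S'$.

\begin{Prop}\label{prop:twists}
The map $\psi$ restricts to a bijection between the nonseparating curves of $S$ and those of $S'$.
For a suitable orientation of $S'$, there is $z\in Z'$ such that
\[
\Psi(T_a)=T_{\psi(a)}\,z\qquad\text{for every nonseparating }a.
\]
Moreover, $\psi$ and $\psi^{-1}$ send chains to chains, and $S'$ has genus $g$.
\end{Prop}

\begin{proof}
Let $a$ be nonseparating and suppose that $c=\psi(a)$ separates.
By (T2) in the cut surface, any two other curves disjoint from $a$ are crossed by a common curve disjoint from $a$.
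The same then holds for $c$, so one side of $c$ contains no curve.
That side is a pair of pants enclosing two holes of $S'$.
Every curve in the $G'$-orbit of $c$ cuts off a pair of pants with these same two holes, so distinct curves in this orbit cross.
This is impossible, since the orbit of $a$ contains distinct disjoint curves.
So $c$ is nonseparating, and (T5) and equivariance give the first statement.

By \eqref{eq:W}, $\Psi$ takes $\langle T_a\rangle\times Z$ onto $\langle T_c\rangle\times Z'$.
It also takes $Z$ onto $Z'$, so $\Psi(T_a)=T_c^{\pm1}z$ with $z\in Z'$.
Conjugating shows that the sign and $z$ are independent of $a$.
Reversing the orientation of $S'$ changes the sign, so we may take it to be positive.

Because $z$ is central, $T_a$ and $T_b$ satisfy the braid relation exactly when $T_{\psi(a)}$ and $T_{\psi(b)}$ do.
By (T3), chains correspond to chains.
Finally, a surface has genus at least $k$ if and only if it contains a chain of length $2k$.
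\end{proof}

\section{Building the homeomorphism}\label{sec:homeo}

Both surfaces now have genus $g$, and we keep the orientation given by Proposition \ref{prop:twists}.
A mapping class of a subsurface is always extended by the identity.

\begin{Def}
A \emph{core} of $S$ is a compact connected subsurface $F\subset\inte S$ of genus $g$ with nonempty boundary, none of whose boundary circles bounds a disk in $S$.
A \emph{match} is an orientation-preserving homeomorphism $h\colon F\to F'$ from a core of $S$ to a core of $S'$ such that $\Psi(f)=hfh^{-1}$ for all $f\in\mcg(F)$.
\end{Def}

A core carries all of the genus.
So each of its boundary circles cuts off a planar subsurface, which contains at least one hole.
If $S$ is not closed, then every compact subset of $\inte S$ lies in the interior of a core.

\begin{Lem}\label{lem:start}
We have $z=1$.
If $S$ is closed, then $\Psi$ is induced by a homeomorphism.
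Otherwise a match exists.
\end{Lem}

\begin{proof}
Take a chain $c_1,\dots,c_{2g}$ in $S$, with $N$, $c_0$ and $\bar c_0$ as in (T6).
Let $N'$ be a regular neighborhood of the image chain.
Choose an orientation-preserving homeomorphism $h\colon N\to N'$ with $h(c_i)=\psi(c_i)$ for $1\leq i\leq 2g$.
Applying $\Psi$ to the relation in (T6) gives
\[
T_{\psi(c_0)}T_{\psi(\bar c_0)}\,z^2=(T_{h(c_1)}T_{h(c_2)}T_{h(c_3)})^4z^{12}=T_{h(c_0)}T_{h(\bar c_0)}\,z^{12}.
\]
By (T4), $z=1$ and $\{\psi(c_0),\psi(\bar c_0)\}=\{h(c_0),h(\bar c_0)\}$.
After composing $h$ with the hyperelliptic involution if necessary, we have $h(c_0)=\psi(c_0)$.
Then $\Psi(f)=hfh^{-1}$ holds for the Humphries generators, and hence for all $f\in\mcg(N)$.

Let $a$ and $b$ be nonseparating curves of $N$ that bound a pair of pants with $\partial N$.
The circle $\partial N$ bounds a disk in $S$ if and only if $T_a=T_b$ in $G$.
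The same test applies to $\partial N'$, $h(a)$ and $h(b)$.
So either $h$ is a match, or both surfaces are closed.
In the second case $\mcg(N)$ maps onto $G$, and we extend $h$ over the remaining disk.
\end{proof}

We now know that $\Psi(T_a)=T_{\psi(a)}$ for all nonseparating $a$, so the situation is symmetric in $S$ and $S'$.
The next lemma is the main step.

\begin{Lem}\label{lem:extend}
Let $h\colon F\to F'$ be a match, and let $F^+$ be a core containing $F$ in its interior.
Then $h$ extends to a match defined on $F^+$.
\end{Lem}

\begin{proof}
Each component of $F^+\ssm F$ is planar, is attached to $F$ along one circle, and is not a disk.
We can therefore pass from $F$ to $F^+$ through finitely many cores, attaching an annulus or a pair of pants at each step.
An annulus adds no mapping classes, and we map it onto a collar outside $F'$.
So we may assume that $F^+=F\cup P$, with $P$ a pair of pants attached along a circle $d$.

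Choose $x$ and $\alpha=x\cap F$ as in Lemma \ref{lem:generate}.
A regular neighborhood $Q$ of $d\cup\alpha$ in $F$ is a pair of pants, with boundary circles $d,x_1,x_2$.
Since $\alpha$ is nonseparating, there is a curve $y$ in $F$ that meets $Q$ in a single arc $\beta$, running from $x_1$ to $x_2$ and crossing $\alpha$ once.
Thus $x$ is disjoint from $x_1$ and $x_2$, and $i(x,y)=1$.
In particular, $x$ is nonseparating.
Also, $x$ crosses $d$.
Indeed, they form no bigon, because $\alpha$ is nonseparating and both $d_1$ and $d_2$ cut off holes.

Denote images under $h$ by primes, and put $w=\psi(x)$.
The isomorphism $\Psi$ sends the twists about $x,x_1,x_2,y,d$ to the twists about $w,x_1',x_2',y',d'$.
By (T1) and (T3), the curve $w$ is disjoint from $x_1'$ and $x_2'$, it crosses $d'$, and $i(w,y')=1$.
Put $w$ in minimal position with $x_1'$, $x_2'$ and $y'$.
Let $D$ be the planar subsurface of $S'$ cut off by $d'$.
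The subsurface $Q'\cup D$ is cut off by $x_1'\cup x_2'$, and $w$ lies in it because $w$ crosses $d'$.
So $w$ meets $\beta'$ exactly once, and we may assume that it does so at the point $\alpha'\cap\beta'$.

Now cut along $\beta'$.
The pair of pants $Q'$ becomes an annulus $C$, which is a collar attached to $D$ along $d'$.
The arc $\alpha'$ becomes two disjoint arcs running across $C$, and we take these to be fibers of the collar.
The curve $w$ becomes a properly embedded arc in $C\cup D$ joining the outer endpoints of these two fibers.
Push this arc along the collar into $D$, keeping its endpoints fixed, until it meets $C$ in just the two fibers.
After regluing, we have arranged that
\[
w\cap F'=\alpha'\qquad\text{and}\qquad w\cap D\text{ is a single arc.}
\]

The arc $w\cap D$ has holes on both sides, since $w$ crosses $d'$.
Hence a regular neighborhood $P'$ of $d'\cup(w\cap D)$ in $D$ is a pair of pants, and $F'\cup P'$ is a core.
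Extend $h$ by a homeomorphism $P\to P'$ that takes $x\cap P$ to $w\cap D$.
Then $h(x)=w$, so $\Psi(T_x)=hT_xh^{-1}$.
By Lemma \ref{lem:generate}, the extension is a match.
\end{proof}

\begin{Prop}\label{prop:homeo}
There is a homeomorphism $h\colon S\to S'$ such that $\Psi(f)=hfh^{-1}$ for every compactly supported $f\in G$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:start}, we may assume that a match exists.
The inverse of a match is a match for $\Psi^{-1}$, so Lemma \ref{lem:extend} lets us enlarge either the domain or the image.
Doing so alternately, we obtain an increasing sequence of matches whose domains exhaust $\inte S$ and whose images exhaust $\inte S'$.
Their union is a homeomorphism $h\colon\inte S\to\inte S'$.
It induces $\Psi$ on every class with compact support in $\inte S$.

An isolated planar end of $\inte S$ comes from a component of $\partial S$ exactly when the twist about a small circle around it is nontrivial in $G$.
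The same holds in $S'$.
So $h$ gives a bijection between the boundary components of $S$ and those of $S'$.
Choose disjoint collars of the components of $\partial S$, and replace $h$ on each by a homeomorphism onto the corresponding collar in $S'$.
Every compactly supported class has a representative supported off these collars, so the new map has the required property.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to pass from compactly supported classes to all of $G$.
When there is boundary, this means ruling out a homomorphism to the center.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:homeo}, we may assume that $S'=S$ and that $\Psi$ fixes every compactly supported class.
For $f\in G$ and any curve $a$,
\[
T_{\Psi(f)(a)}=\Psi(fT_af^{-1})=T_{f(a)}.
\]
So $\zeta(f)=\Psi(f)f^{-1}$ fixes every curve, and therefore lies in $Z$.
If $\partial S$ is empty, then $Z$ is trivial and we are done.

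In general, $\zeta$ is a homomorphism from $G$ to the finitely generated free abelian group $Z$, and it is trivial on compactly supported classes.
Regard it as a homomorphism on $\ch(S)$.
By Theorem \ref{thm:dudley}, there is a compact set $F$ such that $\zeta(u)=1$ whenever $u$ is the identity on $F$.
We may take $F$ to be a connected genus-$g$ subsurface that contains $\partial S$ and has only noncompact complementary subsurfaces.

Given $u\in\ch(S)$, choose another such subsurface $F^+$ containing a neighborhood of $F\cup u(F)$.
Let $d$ be a component of $\partial F\ssm\partial S$.
Since $u$ is pure, $d$ and $u(d)$ cut off the same set of ends.
The planar subsurfaces of $F^+$ that they cut off therefore contain the same circles of $\partial F^+$.
It follows that $u|_F$ extends to a homeomorphism $k$ of $F^+$ that is the identity on $\partial F^+$.
(This is the finite-genus case of the density statement in \cite[Theorem 4]{PV}.)
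Now $k$ is compactly supported and $k^{-1}u$ is the identity on $F$, so $\zeta(u)=\zeta(k)\,\zeta(k^{-1}u)=1$.
Thus $\Psi$ is the identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aut}]
Surjectivity is Theorem \ref{thm:main}.
A homeomorphism $h$ conjugates $T_a$ to $T_{h(a)}^{\pm1}$, with the sign given by its effect on orientation.
If $h$ induces the trivial automorphism, then by (T4) it preserves orientation and fixes every curve.
It is then isotopic to the identity by Theorem \ref{thm:alexander}.
\end{proof}

\end{document}
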